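\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage{url}

\title[Thresholds for summable election methods]
{Thresholds for summable election methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{summability}{\sc Summability}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{remark}[theorem]{Remark}

\renewcommand\labelenumi{\textup{(\roman{enumi})}}

\newcommand\cB{\mathcal B}
\newcommand\cC{\mathcal C}
\newcommand\cE{\mathcal E}
\newcommand\cK{\mathcal K}
\newcommand\cP{\mathcal P}
\newcommand\cW{\mathcal W}
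\newcommand\gs{\sigma}
\newcommand\gd{\delta}
\newcommand\eps{\varepsilon}
\newcommand\gf{\varphi}
\newcommand\bbZ{\mathbb Z}
\newcommand\bbQ{\mathbb Q}
\newcommand\bbR{\mathbb R}
\newcommand\E{\operatorname{\mathbb E}}
\newcommand\piJR{\pi_{\mathsf{JR}}}
\newcommand\piEJR{\pi_{\mathsf{EJR}}}
\newcommand\piPSC{\pi_{\mathsf{PSC}}}
\newcommand\Thw{\mathsf{Th}(w)}

\begin{document}

\begin{abstract}
An election method is summable if its outcome follows from polynomially many
totals that can be added over precincts. We determine whether such a method can
be proportional, by computing thresholds. Suppose that $S$ seats are filled
from $m$ candidates. For unordered (approval) ballots, we find exactly the
smallest threshold for justified representation (JR) that can be reached with
$O(m^d)$ totals of any kind. It is of order $\max(1/S,1/d^2)$, and it is
attained by a Thiele method with polynomial weights. Hence JR requires
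$m^{\Theta(\sqrt S)}$ totals, and no summable method satisfies it. The same
holds for non-adaptive queries, where the previous lower bound was
$\Omega(m^{11})$. For ordered ballots the answer is the opposite: the Droop
Proportionality Criterion can be satisfied with $O(m^3S^4)$ totals.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

We study elections of $S$ representatives from $m$ candidates in which the
ballots are counted locally. Each precinct reports a list of totals, the lists
are added, and the result has to follow from the sums. Approval Vote needs one
total for each candidate, and most Condorcet methods need one for each pair of
candidates. The proportional methods for personal ballots, such as STV and the
methods of Phragm\'en and Thiele, are counted in other ways: either the
individual ballots are brought together, or the count goes through many rounds.
The requirement that this should be unnecessary is usually stated as follows.

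\begin{summability}
The outcome is determined by a list of totals, each of them a sum over the
ballots. The length of the list is bounded by a polynomial in $m$, the same for
all $S<m$.
\end{summability}

Whether a proportional method can be summable is a standing question among
designers of election methods, see e.g.\ \cite{electowiki}. It has two
counterparts in the research literature.

The first is the \emph{compilation complexity} of Chevaleyre, Lang, Maudet and
Ravilly-Abadie \cite{CLMR}, which is the number of bits that a precinct has to
report. It has been computed for many particular methods, see \cite{CLMR,XC}
and, for several seats, \cite{KL}. We know of no lower bound of
superpolynomial size that applies to all proportional methods.

The second concerns surveys where each participant sees only a few of the
candidates. Halpern, Kehne, Procaccia, Tucker-Foltz and W\"uthrich
\cite{Halpern} showed that \emph{justified representation} (JR) \cite{EJR} can
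be achieved with few questions if these are chosen adaptively. They also showed,
by a computer-aided construction, that $\Omega(m^{11})$ questions may be needed
if they are chosen in advance. As far as we know, this has remained the best
lower bound, and it has been open whether some fixed power of $m$ is enough for
every $S$.

The purpose of this paper is to answer these questions. We follow the approach
of Janson \cite{Janson}, who replaces a proportionality criterion by a
\emph{threshold}: the share of the votes that a group must exceed in order to be
sure of its seats. Among many other things, he shows that Thiele's optimization
method with weights $1=w_1\ge w_2\ge\dots\ge0$ has the JR threshold
\begin{equation}\label{janson}
  \frac{M}{M+S},\qquad M=\max_{k\le S}kw_k,
\end{equation}
see \cite[Section 7.6]{Janson}. Our starting point is that this method needs
only $O(m^d)$ totals when $w_k$ is a polynomial in $k$ of degree less than $d$.
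We extend the upper bound in \eqref{janson} to arbitrary real weights and
minimize it over such polynomials. This is a linear program, and we denote its
value by $\tau_d(S)$. The dual program turns out to describe elections that no
short list of totals can tell apart. We obtain the following results.

\begin{enumerate}
\item
The smallest JR threshold of any method with $O(m^d)$ totals is exactly
$\tau_d(S)$, and any improvement on it requires $\Omega(m^{d+1})$ totals
(Theorem~\ref{Tmain}). The corresponding bound holds for the compilation
complexity (Theorem~\ref{Tcompile}).
\item
$\tau_d(S)$ is within a constant factor of $\max(1/S,1/d^2)$
(Theorem~\ref{Ttau}). Thus a summable method has a threshold that stays away
from $0$, however many seats there are.
\item
JR requires $m^{\Theta(\sqrt S)}$ totals (Corollary~\ref{CJR}), and
$m^{\Theta(\sqrt S)}$ non-adaptive questions (Theorem~\ref{Tquery}). Extended
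justified representation (EJR) is possible with $m^{O(\sqrt S\log S)}$
(Theorem~\ref{TEJR}).
\item
For ordered ballots, there is a summable method that satisfies the Droop
Proportionality Criterion exactly (Theorem~\ref{TPSC}).
\end{enumerate}

\begin{remark}\label{Rcredit}
Several of the tools are borrowed. The exchange argument in
Section~\ref{SThiele} comes from \cite{EJR} and \cite{Janson}. Symmetric
elections that agree on all small sets of candidates were used in
\cite{Halpern}; Lemma~\ref{Lsmall} finds the best ones for all $S$ and $d$. The
use of Chebyshev polynomials and Markov's inequality, and the square root that
results, are familiar from approximate inclusion--exclusion \cite{LN} and the
approximate degree of Boolean functions \cite{NS}. Lemma~\ref{Llift} turns a
bound on degree into a bound on dimension, in the spirit of the pattern matrix
method \cite{Sherstov}. The reduction to linear totals in
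Section~\ref{SScompile} has a counterpart for streaming algorithms \cite{LNW},
and Lemma~\ref{Lsketch} is a standard deterministic version of the count-min
sketch \cite{CM,NNW}. We give complete proofs, using only linear programming
duality and classical facts on polynomials and primes.
\end{remark}

\section{Notations and general definitions}\label{Sprel}

\subsection{Some notation}
The set of candidates is $\cC=[m]:=\{1,\dots,m\}$, where $m>S\ge1$. An
\emph{unordered ballot} is a subset of $\cC$, and an \emph{ordered ballot} is a
list of distinct candidates, of any length. Let $\cB$ be the set of possible
ballots. An \emph{election} is a finite non-empty multiset of ballots, and $V$
is the number of ballots in it. We do not distinguish between a voter and her
ballot.

An \emph{election method} for $S$ seats gives, for every $m$ and every election,
a non-empty family of \emph{possible outcomes} $\cE\subset\cC$ with $|\cE|=S$.
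There may be several of them, because of ties or randomization.

We write $\cP_n$ for the real polynomials of degree at most $n$, and $T_n$ for
the Chebyshev polynomial, $T_n(\cos\theta)=\cos n\theta$. Thresholds always
carry a subscript, and a bare $\pi$ is the usual constant.

\subsection{Proportionality thresholds}
The following definitions are from \cite{Janson}. In each of them, $\cW$ is a
non-empty set of voters and $1\le\ell\le S$.

\begin{definition}[unordered ballots, $\piEJR$ and $\piJR$]\label{DEJR}
Suppose that at least $\ell$ candidates appear on every ballot in $\cW$. An
outcome $\cE$ is \emph{bad} if $|\gs\cap\cE|<\ell$ for every $\gs\in\cW$. The
threshold $\piEJR(\ell,S)$ of a method is the supremum of $|\cW|/V$ over all
$m$, all elections and all such $\cW$ for which a bad outcome is possible. We
write $\piJR(S):=\piEJR(1,S)$.
\end{definition}

\begin{definition}[ordered ballots, $\piPSC$]\label{DPSC}
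Suppose that every ballot in $\cW$ begins with the members of a set $X$, in some
order, where $|X|\ge\ell$. An outcome $\cE$ is \emph{bad} if
$|X\cap\cE|<\ell$. The threshold $\piPSC(\ell,S)$ is the corresponding supremum.
\end{definition}

EJR says that there is no bad outcome with $|\cW|\ge\ell V/S$, and JR is the
case $\ell=1$ \cite{EJR}. In particular,
\begin{equation}\label{JR}
  \piJR(S)<1/S \implies \text{JR} \implies \piJR(S)\le 1/S .
\end{equation}
The Droop Proportionality Criterion \cite{Dummett,Woodall} says that
$\piPSC(\ell,S)\le\ell/(S+1)$ for all $\ell$.

An election with $S+1$ voters, each voting for a candidate of her own, shows
that every method has
\begin{equation}\label{droop}
  \piJR(S)\ge\frac1{S+1}.
\end{equation}

\subsection{Counters}

\begin{definition}\label{Dcounter}
A \emph{counter} is a function $\cB\to\bbZ$, and its \emph{total} in an election
is its sum over the ballots. A method \emph{uses $D(m)$ counters} if for every
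$m$ there are $D(m)$ counters such that the family of possible outcomes depends
only on $V$ and their totals.
\end{definition}

The counters may depend on $m$ and $S$. They need not treat the candidates
symmetrically, their values may be arbitrarily large, and we put no limit on the
time used to compute the outcome from the totals.

For unordered ballots, let $n_T$ be the number of ballots that contain the set
$T$. A method is \emph{of order $d$} if it depends only on $V$ and the numbers
$n_T$ with $1\le|T|\le d$. Such a method uses $O(m^d)$ counters.

\section{Unordered ballots: Thiele's method with polynomial weights}
\label{SThiele}

Let $w(1),\dots,w(S)$ be real numbers and let $\psi(u):=\sum_{k=1}^u w(k)$.
Thiele's optimization method $\Thw$ \cite{Thiele} elects a set $\cE$ that
maximizes
\[
  \Psi(\cE):=\sum_\gs\psi\bigl(|\gs\cap\cE|\bigr),
\]
where we sum over the ballots in the election. We allow weights that are neither
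monotone nor positive.

\begin{lemma}\label{Lorder}
If $w\in\cP_{d-1}$, then $\Thw$ is of order $d$.
\end{lemma}

\begin{proof}
The function $\psi$ is a polynomial of degree at most $d$ that vanishes at $0$,
so $\psi(u)=\sum_{j=1}^d c_j\binom uj$ for some $c_j$. Hence
$\Psi(\cE)=\sum_{j=1}^d c_j\sum_{T\subseteq\cE,\,|T|=j}n_T$.
\end{proof}

Given an $S$-set $\cE$ and a candidate $A\notin\cE$, define for each ballot
\begin{equation}\label{delta}
  \gd(\gs):=\sum_{B\in\cE}
  \Bigl(\psi\bigl(|\gs\cap(\cE\cup\{A\}\setminus\{B\})|\bigr)
   -\psi\bigl(|\gs\cap\cE|\bigr)\Bigr).
\end{equation}
Let $k:=|\gs\cap(\cE\cup\{A\})|$. Then $\gd(\gs)=0$ if $k=0$ or $k=S+1$, and
for $1\le k\le S$,
\begin{equation}\label{delta2}
  \gd(\gs)=
  \begin{cases}
    -k\,w(k), & A\notin\gs,\\
    (S+1-k)\,w(k), & A\in\gs.
  \end{cases}
\end{equation}
If $\cE$ maximizes $\Psi$, then no exchange increases $\Psi$, and thus
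\begin{equation}\label{opt}
  \sum_\gs\gd(\gs)\le0.
\end{equation}
In view of \eqref{delta2}, we define
\begin{equation}\label{Mw}
  M(w):=\max_{1\le k\le S}\max\bigl\{k\,w(k),\;-(S+1-k)\,w(k)\bigr\}.
\end{equation}

\begin{theorem}\label{TThiele}
For $\Thw$ with arbitrary real weights such that $w(1)=1$:
\begin{equation}
  \piJR(S)\le\frac{M(w)}{M(w)+S}.
\end{equation}
\end{theorem}

\begin{proof}
Let $\cE$ be a possible outcome that is bad for $\cW$, and let $A$ be a
candidate on all ballots in $\cW$. Then $A\notin\cE$. By \eqref{delta2},
$\gd(\gs)=S$ for $\gs\in\cW$, and $\gd(\gs)\ge-M(w)$ for every ballot. Hence
\eqref{opt} gives $S|\cW|\le M(w)(V-|\cW|)$.
\end{proof}

We can now define the numbers that govern the rest of the paper.

\begin{definition}\label{Dtau}
For $d,S\ge1$, let
\begin{equation}\label{LP}
  M_d(S):=\min\bigl\{M(w): w\in\cP_{d-1},\ w(1)=1\bigr\}
\end{equation}
and
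\begin{equation}
  \tau_d(S):=\frac{M_d(S)}{M_d(S)+S}.
\end{equation}
\end{definition}

This is a linear program with rational coefficients, and its value is at least
$1$, as is seen from $k=1$ in \eqref{Mw}. So the minimum is attained and is
rational. For example, $M_1(S)=S$ and $\tau_1(S)=1/2$, the threshold of Approval
Vote. If $d\ge S$, we may take $w(2)=\dots=w(S)=0$, and then
$\tau_d(S)=1/(S+1)$. The next theorem shows that this value is reached much
earlier.

\begin{theorem}\label{Ttau}
Let $d,S\ge1$.
\begin{enumerate}
\item We have
\begin{equation}\label{ttau}
  \max\Bigl\{\frac1{S+1},\frac1{(d+1)^2}\Bigr\}
  \le\tau_d(S)\le
  \max\Bigl\{\frac1{S+1},\frac{\pi^2}{4d^2}\Bigr\}.
\end{equation}
\item If\/ $d\ge\frac\pi2\sqrt S$, then $\tau_d(S)=1/(S+1)$.
\item If\/ $d$ is even, then $\tau_d(S)\to1/(d+1)^2$ as $S\to\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with the lower bound. Since $M_d(S)\ge1$, we have
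$\tau_d(S)\ge1/(S+1)$. Let $w$ attain the minimum $M=M_d(S)$, and put
\[
  r(x):=\sum_{k=1}^S\binom{S-1}{k-1}x^{k-1}(1-x)^{S-k}\,w(k).
\]
The $j$-th moment of a binomial distribution is a polynomial of degree at most
$j$ in its parameter $x$. Thus $r\in\cP_{d-1}$, and $r(0)=1$. For $x\in[0,1]$,
\begin{align*}
  Sx\,r(x)&=\sum_{k=1}^S\binom Sk x^k(1-x)^{S-k}\,k\,w(k)\le M,\\
  S(1-x)\,r(x)&=\sum_{k=1}^S\binom S{k-1}x^{k-1}(1-x)^{S+1-k}\,(S+1-k)\,w(k)
  \ge-M.
\end{align*}
Let $F(x):=x+Sx(1-x)r(x)/M$, which belongs to $\cP_{d+1}$. The two inequalities
show that $F\le1$ and $F\ge0$ on $[0,1]$, respectively. Markov's inequality
\cite{Rivlin} says that a polynomial of degree at most $n$ with values in
$[0,1]$ on $[0,1]$ has a derivative bounded by $n^2$ there. Hence
\[
  \frac1{\tau_d(S)}=1+\frac SM=F'(0)\le(d+1)^2.
\]

For the upper bound, let $\theta:=\min\{\pi/(2d),\arcsin S^{-1/2}\}$ and
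\[
  G(u):=\tfrac12\bigl(1-T_d(1-2u\sin^2\theta)\bigr).
\]
Then $G(0)=0$, $G(1)=\sin^2d\theta$, and $0\le G\le1$ on $[0,S]$. Therefore
$w(k):=G(k)/(kG(1))$ belongs to $\cP_{d-1}$ and has $w(1)=1$ and
$M(w)\le1/\sin^2d\theta$. If $\theta=\pi/(2d)$, this gives $M_d(S)=1$. That is
the case when $d\ge\frac\pi2\sqrt S$, which proves (ii). Otherwise
$\theta\ge S^{-1/2}$ and $d\theta\le\pi/2$, so
$\sin d\theta\ge2d/(\pi\sqrt S)$. Then
$\tau_d(S)\le M_d(S)/S\le\pi^2/(4d^2)$, which completes (i).

Finally, let $d$ be even and $F(x):=\frac12\bigl(1-T_{d+1}(1-2x)\bigr)$. Then
$F(0)=0$, $F(1)=1$, $F'(0)=(d+1)^2$, and $0\le F\le1$ on $[0,1]$. Hence
\[
  \rho(x):=\frac{F(x)-x}{x(1-x)}
\]
belongs to $\cP_{d-1}$, has $\rho(0)=(d+1)^2-1$, and satisfies $x\rho(x)\le1$
and $(1-x)\rho(x)\ge-1$ on $(0,1)$. Let $N:=S+1$ be so large that
$\rho(1/N)>0$, and take $w(k):=\rho(k/N)/\rho(1/N)$. Then
$M(w)\le N/\rho(1/N)$, and so
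\[
  \tau_d(S)\le\frac{N}{N+S\rho(1/N)}\to\frac1{1+\rho(0)}=\frac1{(d+1)^2}.
\]
Together with (i), this proves (iii).
\end{proof}

\begin{example}\label{Epairs}
For $w(k)=(3-k)/2$, the method maximizes the sum of the votes for the elected
candidates, minus one half of the sum of the votes for the elected pairs. If
$S\le5$, then $M(w)=1$. Thus totals for pairs give the optimal threshold
$1/(S+1)$ for up to five seats. See also Example~\ref{Esix} and
Appendix~\ref{Anum}.
\end{example}

\section{Unordered ballots: lower bounds}\label{Slower}

We show that the methods just found are optimal, among all methods and all
choices of counters.

\begin{theorem}\label{Tmain}
Fix $d,S\ge1$, and consider methods with unordered ballots for $S$ seats.
\begin{enumerate}
\item There is a method of order $d$ with $\piJR(S)=\tau_d(S)$.
\item Suppose that a method has $\piJR(S)<\tau_d(S)$ and uses $D(m)$ counters.
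Then $D(m)\ge c\,m^{d+1}$ for all $m>S$, where $c>0$ depends only on $d$, $S$
and $\piJR(S)$.
\end{enumerate}
\end{theorem}

The proof has two steps. We first find elections with $S+1$ candidates that look
the same to every method of order $d$. We then hide these candidates among many
others.

\subsection{Elections with $S+1$ candidates}

\begin{lemma}\label{Lsmall}
Let $d,S\ge1$ and $N:=S+1$. There are probability distributions
$P_1,\dots,P_N$ on the subsets $\gs$ of\/ $[N]$, with rational values, such that
\begin{enumerate}
\item $P_i$ gives the ballot $\{i\}$ probability at least $\tau_d(S)$;
\item if\/ $|T|\le d$, then the distribution of $\gs\cap T$ under $P_i$ does not
depend on $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $M:=M_d(S)$ and $\tau:=\tau_d(S)$. By duality for the linear program
\eqref{LP}, there are rational $a_k,b_k\ge0$, $1\le k\le S$, with
$\sum_k(a_k+b_k)=1$ and
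\begin{equation}\label{dual}
  \sum_{k=1}^S\bigl(k\,a_k-(N-k)\,b_k\bigr)w(k)=M\,w(1)
  \qquad\text{for every }w\in\cP_{d-1}.
\end{equation}
Let $P_i$ be the following mixture:
\begin{itemize}
\item with weight $\tau$, the ballot $\{i\}$;
\item with weight $(1-\tau)a_k$, a uniformly random $k$-set not containing $i$;
\item with weight $(1-\tau)b_k$, a uniformly random $k$-set containing $i$.
\end{itemize}
Then (i) holds.

Fix $1\le j\le\min\{d,S\}$. By symmetry, the probability
$P_i(\gs\supseteq T)$ takes one value $p_j$ for all $j$-sets $T\not\ni i$, and
one value $p'_j$ for all $j$-sets $T\ni i$. Neither value depends on $i$. Take
$w(k)=\binom{k-1}{j-1}$, so that $\psi(u)=\binom uj$, and consider \eqref{delta}
with $A=i$ and $\cE=[N]\setminus\{i\}$. By \eqref{delta2} and \eqref{dual}, the
expectation of $\gd(\gs)$ under $P_i$ is
\[
  \tau S\,w(1)-(1-\tau)M\,w(1)=0.
\]
On the other hand, $\psi(|\gs\cap\cE|)$ is the number of $j$-subsets of $\cE$
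that lie in $\gs$. Exchanging $B$ for $i$ replaces $\binom{S-1}{j-1}$ subsets
that avoid $i$ by equally many that contain $i$. So the same expectation equals
$S\binom{S-1}{j-1}(p'_j-p_j)$, and therefore $p'_j=p_j$.

The ballot $[N]$ has probability $0$. We have thus shown that
$P_i(\gs\supseteq T)$ is independent of $i$ whenever $|T|\le d$, and (ii)
follows by inclusion--exclusion.
\end{proof}

\begin{example}\label{Esix}
Let $S=6$ and $d=2$, and consider 7 candidates and 90 voters:
\begin{itemize}
\item 15 votes for $\{i\}$;
\item 4 votes for each of the 15 pairs that do not contain $i$;
\item 1 vote for each of the 15 sets of size five that contain $i$.
\end{itemize}
Whatever $i$ is, every candidate has 30 votes and every pair has 10. A method of
order 2 must therefore leave out $i$ in one of these seven elections, although
one sixth of the voters vote for $i$ alone. Hence no such method satisfies JR
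for six seats.
\end{example}

\subsection{Arbitrary counters}

The elections in Lemma~\ref{Lsmall} are distinguished by counting the ballots
that have a single name. We prevent this, and every similar device, by adding a
little noise on the other candidates.

\begin{lemma}\label{Llift}
Let $1\le d\le S<m$ and $N:=S+1$, and let $\eta\in(0,\frac12)$ be rational. Put
\begin{equation}\label{Rtheta}
  R:=\binom m{d+1}\binom N{d+1}^{-2},
  \qquad
  \vartheta:=\frac{\tau_d(S)(1-\eta)^S}{1+N\sqrt{2\eta^{-N}D/R}}.
\end{equation}
For any $D$ counters, there are $N$ elections with the same number of voters $V$
and the same totals, and with the following property. Every $S$-set $\cE$ is, in
at least one of the elections, a bad outcome (with $\ell=1$) for a set of at
least $\vartheta V$ voters.
\end{lemma}

\begin{proof}
Write the counters as one function $\gf:\cB\to\bbZ^D$. Let $\mu$ be the
distribution of a ballot that contains each candidate independently with
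probability $\eta$, and let $\E$ denote expectation under $\mu$.

\emph{Step 1: many orthogonal functions.}
Let $\cK$ be a maximal family of $N$-subsets of $\cC$ any two of which have at
most $d$ common members. Every $N$-set meets some member of $\cK$ in at least
$d+1$ candidates. Hence
$\binom mN\le|\cK|\binom N{d+1}\binom{m-d-1}{N-d-1}$, which says that
$|\cK|\ge R$.

Identify each $K\in\cK$ with $[N]$ in some way. Let $P_{K,i}$ be the
distribution of a ballot whose part in $K$ has the distribution $P_i$ from
Lemma~\ref{Lsmall}, and which contains each candidate outside $K$ independently
with probability $\eta$. Define
\[
  h_{K,i}(\gs):=\frac{P_{K,i}(\gs)-P_{K,1}(\gs)}{\mu(\gs)}.
\]
This function depends only on $\gs\cap K$, and $\E h_{K,i}=0$. Each value of
$\gs\cap K$ has $\mu$-probability at least $\eta^N$, and therefore
\begin{equation}\label{norm}
  \E h_{K,i}^2\le\eta^{-N}\sum_{Y\subseteq[N]}\bigl(P_i(Y)-P_1(Y)\bigr)^2
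  \le2\eta^{-N}.
\end{equation}
Let $K\ne L$ belong to $\cK$. Given $\gs\cap K\cap L$, the functions $h_{K,i}$
and $h_{L,i}$ are independent under $\mu$. Their conditional means are $0$, by
Lemma~\ref{Lsmall}(ii). Thus
\begin{equation}\label{orth}
  \E[h_{K,i}h_{L,i}]=0.
\end{equation}

\emph{Step 2: a small function with the same totals.}
For $i\in[N]$, let $\Phi_i$ be the $D\times|\cK|$ matrix with columns
$\E[h_{K,i}\gf]$, $K\in\cK$. Let $\Pi_i$ be the orthogonal projection of
$\bbR^\cK$ onto the row space of $\Phi_i$. It is a rational matrix with trace at
most $D$, and
\begin{equation}\label{proj}
  \Phi_i\Pi_i=\Phi_i,\qquad \sum_{L\in\cK}\Pi_i(L,K)^2=\Pi_i(K,K).
\end{equation}
By averaging, we can fix a set $K\in\cK$ with $\sum_i\Pi_i(K,K)\le ND/R$. Put
\[
  g_i:=\sum_{L\in\cK}\Pi_i(L,K)\,h_{L,i},
  \qquad
  G:=\sum_{i=1}^N|g_i|.
\]
By \eqref{norm}, \eqref{orth} and \eqref{proj},
\begin{equation}\label{gi}
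  \E g_i=0,\qquad
  \E[g_i\gf]=\E[h_{K,i}\gf],\qquad
  \E g_i^2\le2\eta^{-N}\Pi_i(K,K).
\end{equation}
Two applications of the Cauchy--Schwarz inequality now give
\begin{equation}\label{EG}
  \E G\le\Bigl(N\sum_{i=1}^N\E g_i^2\Bigr)^{1/2}\le N\sqrt{2\eta^{-N}D/R}.
\end{equation}

\emph{Step 3: the elections.}
In the $i$-th election, give the ballot $\gs$ the weight
\[
  Q_i(\gs):=P_{K,i}(\gs)+\mu(\gs)\bigl(G(\gs)-g_i(\gs)\bigr)\ge P_{K,i}(\gs).
\]
By \eqref{gi}, the total weight is $1+\E G$, and
\[
  \sum_{\gs\in\cB}Q_i(\gs)\gf(\gs)
  =\sum_{\gs\in\cB}P_{K,1}(\gs)\gf(\gs)+\E[G\gf].
\]
Neither depends on $i$. All weights are rational, so multiplication by a common
denominator gives $N$ elections with the same $V$ and the same totals.

Any $S$-set $\cE$ omits some member of $K$, say the $i$-th. In the $i$-th
election, let $\cW$ be the voters whose ballots contain this candidate, no other
member of $K$, and no member of $\cE\setminus K$. Then $\cE$ is bad for $\cW$.
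The weight of $\cW$ is at least $\tau_d(S)(1-\eta)^S$, by
Lemma~\ref{Lsmall}(i). Hence \eqref{EG} gives $|\cW|/V\ge\vartheta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Tmain}]
We prove (ii) first. By \eqref{droop}, the assumption implies
$\tau_d(S)>1/(S+1)$, and thus $d<S$. Choose a rational $\eta\in(0,\frac12)$ with
$\tau_d(S)(1-\eta)^S>\piJR(S)$, and apply Lemma~\ref{Llift} to the $D=D(m)$
counters of the method. The $N$ elections have the same possible outcomes, and
therefore $\piJR(S)\ge\vartheta$. By \eqref{Rtheta} and the choice of $\eta$,
this bounds $D/R$ from below by a positive constant. Since
$\binom m{d+1}\ge(m/(d+1))^{d+1}$, (ii) follows.

For (i), let $w$ attain the minimum in \eqref{LP}. By Lemma~\ref{Lorder} and
Theorem~\ref{TThiele}, $\Thw$ is of order $d$ and has $\piJR(S)\le\tau_d(S)$.
It uses $O(m^d)$ counters, so equality holds by (ii).
\end{proof}

\subsection{Arbitrary reports}\label{SScompile}

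A precinct might report something other than totals. Fix a method and $m$, and
regard elections as vectors in $\bbZ^\cB$. Following \cite{CLMR}, write
$x\sim y$ if $x$ and $y$ have equally many voters, and $x+z$ and $y+z$ have the
same possible outcomes for every vector $z\ge0$ of further votes. Inequivalent
precincts must send different reports. The \emph{compilation complexity}
$C(m,V)$ is the binary logarithm of the number of equivalence classes of
elections with $V$ voters.

A method of order $d$ has $C(m,V)=O(m^d)\log_2(V+1)$. For large $V$, nothing is
gained by more general reports.

\begin{theorem}\label{Tcompile}
Suppose that a method has $\piJR(S)<\tau_d(S)$. Then, with $c$ as in
Theorem~\ref{Tmain} and for every $m>S$,
\begin{equation}
  \liminf_{V\to\infty}\frac{C(m,V)}{\log_2V}\ge c\,m^{d+1}-1.
\end{equation}
\end{theorem}

\begin{proof}
If $x\sim y$ and $x'\sim y'$, then $x+x'\sim y+x'\sim y+y'$. Hence
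$\Lambda:=\{x-y:x\sim y\}$ is a subgroup of $\bbZ^\cB$. Let $D$ be the
codimension of its span $\bbQ\Lambda$ in $\bbQ^\cB$; note that $D\ge1$, since
the coordinates of a vector in $\Lambda$ sum to $0$. Choose a linear map
$\gf:\bbQ^\cB\to\bbQ^D$ with integer coefficients and kernel $\bbQ\Lambda$, and
regard it as $D$ counters. Equivalent elections have the same totals. There are
$D$ ballots with linearly independent images under $\gf$, and the elections that
use only these ballots are pairwise inequivalent. Thus
\[
  C(m,V)\ge\log_2\binom{V+D-1}{D-1},
\]
and it suffices to show that $D\ge c\,m^{d+1}$.

Choose $\eta$ as in the proof of Theorem~\ref{Tmain}, and let $x_1,\dots,x_N$ be
the elections given by Lemma~\ref{Llift} for $\gf$. After multiplying them by a
common integer, we have $x_i-x_1\in\Lambda$. Write $x_i-x_1=a_i-b_i$ with
$a_i\sim b_i$. Then $x_i+b_i=x_1+a_i\sim x_1+b_i$. With $z:=\sum_ib_i$, this
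gives $x_i+z\sim x_1+z$ for every $i$. Replacing one copy of $x_i$ at a time, we
find that $tx_i+z\sim tx_1+z$ for every integer $t\ge1$.

The elections $tx_i+z$ therefore have a common possible outcome. In one of them
it is bad for a share of the voters that is at least $\vartheta-O(1/t)$. Letting
$t\to\infty$, we obtain $\piJR(S)\ge\vartheta$, and $D\ge c\,m^{d+1}$ follows as
before.
\end{proof}

\begin{remark}
The lower bounds concern one round of reports, and methods whose possible
outcomes do not depend on how the voters are divided into precincts. They do not
apply to counts in several rounds \cite{Halpern}, or to methods that inspect a
random sample of complete ballots and accept a small probability of failure
\cite{Kehne}.
\end{remark}

\section{JR, EJR and queries}\label{SJR}

We now return from thresholds to criteria.

\begin{corollary}\label{CJR}
For unordered ballots:
\begin{enumerate}
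\item For $S\ge5$, every method that satisfies JR uses
$\Omega\bigl(m^{\lceil\sqrt S\,\rceil-1}\bigr)$ counters.
\item There is a method of order $\lceil\frac\pi2\sqrt S\,\rceil$ that satisfies
JR, and even has $\piJR(S)=1/(S+1)$.
\item For every summable method, $\inf_S\piJR(S)>0$. In particular, no summable
method satisfies JR.
\end{enumerate}
\end{corollary}

\begin{proof}
For (i), take $d:=\lceil\sqrt S\,\rceil-2\ge1$. Then
$\tau_d(S)\ge(d+1)^{-2}>1/S$ by \eqref{ttau}, and we apply \eqref{JR} and
Theorem~\ref{Tmain}(ii). Part (ii) follows from Theorems~\ref{Ttau}(ii) and
\ref{Tmain}(i). A summable method uses $O(m^d)$ counters for some $d$ that does
not depend on $S$. Hence $\piJR(S)\ge\tau_d(S)\ge(d+1)^{-2}$ for every $S$,
which is (iii).
\end{proof}

\begin{remark}
Let $S\ge2$, and let $d$ be the least integer with $M_d(S)=1$. By
Theorem~\ref{Tmain}, the optimal threshold $1/(S+1)$ requires exactly
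$\Theta(m^d)$ counters.
\end{remark}

A slightly larger order is enough for EJR. Here we approximate Thiele's standard
weights $1/k$ from both sides.

\begin{theorem}\label{TEJR}
Let $S\ge2$, and suppose that $\eps:=2e^{-2d/\sqrt S}<1$. There is a method of
order $d$ with
\begin{equation}\label{tejr}
  \piEJR(\ell,S)\le\frac{1+\eps}{1-\eps}\cdot\frac\ell{S+1},
  \qquad 1\le\ell\le S.
\end{equation}
It satisfies EJR if\/ $d>\frac12\sqrt S\log(4S+2)$.
\end{theorem}

\begin{proof}
Let
\[
  U(k):=T_d\Bigl(\frac{S+1-2k}{S-1}\Bigr)\Big/T_d\Bigl(\frac{S+1}{S-1}\Bigr).
\]
Since $U(0)=1$, the weights $w(k):=(1-U(k))/k$ belong to $\cP_{d-1}$. The bound
$T_d(z)\ge\frac12(z+\sqrt{z^2-1})^d$, valid for $z\ge1$, gives
\[
  T_d\Bigl(\frac{S+1}{S-1}\Bigr)
  \ge\frac12\Bigl(\frac{\sqrt S+1}{\sqrt S-1}\Bigr)^d\ge\frac1\eps.
\]
Thus $1-\eps\le k\,w(k)\le1+\eps$ for $1\le k\le S$.

Let $\cE$ be a possible outcome of $\Thw$ that is bad for $\cW$. One of the
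candidates common to $\cW$ is not elected; call it $A$. By \eqref{delta2},
$\gd(\gs)\ge-(1+\eps)$ for every ballot. If $\gs\in\cW$, then $A\in\gs$ and
$k\le\ell$ in \eqref{delta2}, so $\gd(\gs)\ge(1-\eps)(S+1-\ell)/\ell$. Hence
\eqref{opt} gives
\[
  (1-\eps)\frac{S+1-\ell}\ell\,|\cW|\le(1+\eps)\bigl(V-|\cW|\bigr),
\]
which implies \eqref{tejr}. The right-hand side of \eqref{tejr} is less than
$\ell/S$ when $\eps<1/(2S+1)$, and this is the stated condition on $d$.
\end{proof}

Next, consider the model of \cite{Halpern}. A \emph{query} is a set $T$ of at
most $t$ candidates, and its answer is the distribution of $\gs\cap T$ over the
voters. (The answer of a single random voter can be simulated from this.) A
\emph{non-adaptive} algorithm chooses all its queries, possibly at random,
before it sees any answer, and then selects $S$ candidates.

\begin{theorem}\label{Tquery}
Let $S\ge4$ and $h:=\lfloor\sqrt S\rfloor$. For every $t\ge1$ and
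$\eps\in(0,1)$ there is $c>0$ such that the following holds for all large $m$.
For every non-adaptive algorithm with at most $c\,m^h$ queries, there is an
election where its outcome satisfies JR with probability at most $\eps$.

Conversely, if $d:=\lceil\frac\pi2\sqrt S\,\rceil\le\min\{t,m\}$, then
$\binom md$ non-adaptive queries suffice for JR in every election.
\end{theorem}

\begin{proof}
Let $L:=\lceil2S/\eps\rceil$. Apply Lemma~\ref{Lsmall} with $h-1$ and $L-1$ in
place of $d$ and $S$. This gives distributions $P_1,\dots,P_L$ on the subsets of
$[L]$ that agree on any $h-1$ candidates. By \eqref{ttau}, $P_i$ gives $\{i\}$
probability at least $1/h^2\ge1/S$. So JR requires that $i$ is elected when the
ballots have the distribution $P_i$.

Embed $[L]$ in $\cC$ by a uniformly random injection, choose $i\in[L]$ uniformly
and independently, and let the ballots have the distribution $P_i$ on the image.
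A fixed query contains $h$ or more members of the image with probability at most
$\binom th(L/m)^h$. If $c$ is small enough, the probability that this happens
for some query is at most $\eps/2$.

Condition on the injection and on the random choices of the algorithm, and
suppose that it does not happen. Then the answers do not depend on $i$, and so
$i$ is elected with probability at most $S/L\le\eps/2$. Hence JR holds with
probability at most $\eps$ on average over the elections, and thus for at least
one of them.

For the converse, query all $d$-sets. The answers determine $n_T/V$ for
$|T|\le d$, and hence the outcome of the Thiele method in
Corollary~\ref{CJR}(ii).
\end{proof}

\begin{problem}
Is the factor $\log S$ in Theorem~\ref{TEJR} needed for EJR? What is the
smallest threshold $\piEJR(\ell,S)$ with $O(m^d)$ counters when $\ell\ge2$?
\end{problem}

\section{Ordered ballots: PSC}\label{SPSC}

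For ordered ballots, the classical criterion protects only groups that put
exactly the same candidates on top. This changes the answer completely.

\begin{theorem}\label{TPSC}
There is a method with ordered ballots that uses at most
$m+4m^3(S+1)^2(S+2)^2$ counters, all with values in $\{0,1\}$, and has
\begin{equation}\label{tpsc}
  \piPSC(\ell,S)\le\frac\ell{S+1},\qquad 1\le\ell\le S.
\end{equation}
Thus the Droop Proportionality Criterion is compatible with summability.
\end{theorem}

Say that a ballot \emph{supports} a non-empty set $X$ if its first $|X|$ names
form $X$, and let $s(X)$ be the number of such ballots. The sets supported by
one ballot form a chain under inclusion. Hence
\begin{equation}\label{anti}
  \sum_{i=1}^n s(X_i)\le V
\end{equation}
for every \emph{antichain} $X_1,\dots,X_n$, i.e., every family of distinct sets
none of which contains another.

There are exponentially many numbers $s(X)$, but they can all be estimated from
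few counters.

\begin{lemma}\label{Lsketch}
Let $p$ be a prime. There are $mp^2$ counters with values in $\{0,1\}$ whose
totals determine, for every non-empty $X\subseteq\cC$, a number $\hat s(X)$ with
\begin{equation}\label{sketch}
  s(X)\le\hat s(X)\le s(X)+mV/p.
\end{equation}
\end{lemma}

\begin{proof}
For $Y\subseteq[m]$, let $e_Y(t):=\sum_{i\in Y}t^{i-1}$, a polynomial over the
field $\mathbb F_p$. For $j\in[m]$ and $t,y\in\mathbb F_p$, let $n(j,t,y)$ be
the number of ballots that support a $j$-set $Y$ with $e_Y(t)=y$. Define
\[
  \hat s(X):=\min_{t\in\mathbb F_p}n\bigl(|X|,t,e_X(t)\bigr).
\]
A ballot that supports $X$ is counted here for every $t$. Any other ballot is
counted for fewer than $m$ values of $t$, since $e_X-e_Y$ is a non-zero
polynomial of degree less than $m$ when $Y\ne X$. The minimum is at most the
average over $t$, and \eqref{sketch} follows.
\end{proof}

These estimates alone are not enough, because the threshold $\ell/(S+1)$ leaves
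no margin: $S+1$ groups may all appear to exceed one quota. We show that this
causes a conflict only when their sets of candidates are disjoint. In that case
the exact numbers of first preferences resolve it.

\begin{proof}[Proof of Theorem~\ref{TPSC}]
By Bertrand's postulate, there is a prime $p$ with
\[
  m(S+1)(S+2)\le p\le2m(S+1)(S+2).
\]
We use the counters in Lemma~\ref{Lsketch}, together with the number of first
preferences for each candidate. Let $f(X)$ be the number of ballots whose first
name lies in $X$, so that $f(X)\ge s(X)$, and let $Q:=V/(S+1)$.

For non-empty $X$, define the \emph{demand} $r(X)$ as the largest integer
$r\in[1,|X|]$ with
\[
  \min\{\hat s(X),f(X)\}>rQ,
\]
and let $r(X):=0$ if there is none. Say that a set $F\subseteq\cC$
\emph{satisfies} $X$ if $|F\cap X|\ge r(X)$. The method elects any $S$-set that
satisfies every $X$. The demands are determined by $V$ and the totals.
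Furthermore, if $s(X)>\ell Q$ and $|X|\ge\ell$, then $r(X)\ge\ell$, which gives
\eqref{tpsc}. It remains to show that some set of size at most $S$ satisfies
every $X$.

\emph{Step 1: every antichain has total demand at most $S+1$.}
Otherwise there is an antichain $X_1,\dots,X_n$ with $n\le S+2$, positive
demands, and $\sum_ir(X_i)\ge S+2$. By \eqref{sketch} and the choice of $p$, we
have $s(X_i)>r(X_i)Q-Q/(S+2)$. Thus $\sum_is(X_i)>(S+2)Q-Q=V$, which contradicts
\eqref{anti}.

\emph{Step 2: active sets.}
Call $X$ \emph{active} if there is a set $F\subseteq X$ with $|F|<r(X)$ that
satisfies every non-empty proper subset of $X$. We note two facts.
\begin{itemize}
\item[(a)]
A set $F$ that satisfies all active sets satisfies all sets. Indeed, if $X$ is a
minimal set not satisfied by $F$, then $F\cap X$ shows that $X$ is active.
\item[(b)]
If $X$ is active and $A\in X$, then there is a set of size $r(X)$ that contains
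$A$ and satisfies every non-empty subset of $X$, including $X$ itself. To obtain
it, add $A$ to the set $F$ in the definition, and then add further members of
$X$ if necessary. This is possible since $r(X)\le|X|$.
\end{itemize}

\emph{Step 3: the elected set.}
If there is no active set, then the empty set satisfies every $X$, by (a).
Otherwise, let $X_1,\dots,X_n$ be the maximal active sets. For each $i$, choose a
set $F_i$ as in (b), and let $F:=\bigcup_iF_i$. Every active set lies in some
$X_i$, so $F$ satisfies every $X$, by (a). By Step 1,
\[
  |F|\le\sum_{i=1}^nr(X_i)\le S+1.
\]
If two of the sets $X_i$ have a common member, we include it in both of the
corresponding $F_i$, and then $|F|\le S$. If instead the $X_i$ are pairwise
disjoint, then
\[
  Q\sum_{i=1}^nr(X_i)<\sum_{i=1}^nf(X_i)\le V=(S+1)Q,
\]
and again $|F|\le S$.
\end{proof}

\begin{remark}
The proof leaves a choice among the $S$-sets that meet all demands, and this
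choice may be made with further counters, for example Borda scores. The
estimates $\hat s(X)$ depend on the numbering of the candidates, so the method
is not neutral.
\end{remark}

\begin{problem}
Is there a neutral summable method that satisfies the Droop Proportionality
Criterion? What is the smallest possible number of counters in
Theorem~\ref{TPSC}?
\end{problem}

\appendix

\section{Some numerical values}\label{Anum}

Table~\ref{tab:pairs} gives the optimal threshold with $O(m^2)$ counters,
together with optimal weights $w(k)=1-b(k-1)$. The entries can be checked
directly from \eqref{Mw}. For $S\le5$, they are optimal because $M_2(S)\ge1$.
For $6\le S\le9$, the terms $2w(2)$ and $-2w(S-1)$ are both equal to the listed
value of $M_2(S)$. The first decreases with $b$ and the second increases, so no
other $b$ does better. By Theorem~\ref{Ttau}, $\tau_2(S)\to1/9$ as
$S\to\infty$.

\begin{table}[htbp]
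\centering
\renewcommand\arraystretch{1.4}
\begin{tabular}{c|ccccccccc}
$S$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8 & 9\\
\hline
$b$ & $\frac12$ & $\frac12$ & $\frac12$ & $\frac12$ & $\frac12$
    & $\frac25$ & $\frac13$ & $\frac27$ & $\frac14$\\
$M_2(S)$ & 1 & 1 & 1 & 1 & 1
    & $\frac65$ & $\frac43$ & $\frac{10}7$ & $\frac32$\\
$\tau_2(S)$ & $\frac12$ & $\frac13$ & $\frac14$ & $\frac15$ & $\frac16$
    & $\frac16$ & $\frac4{25}$ & $\frac5{33}$ & $\frac17$
\end{tabular}
\medskip
\caption{The smallest $\piJR(S)$ with $O(m^2)$ counters.
(Theorem~\ref{Tmain})}
\label{tab:pairs}
\end{table}

\end{document}
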